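\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \Om{\Omega}
\def \L{\mathcal{L}}
\def \F{\mathcal{F}}
\def \ph{\varphi}
\def \k{\kappa}
\def \s{\sigma}
\def \th{\theta}
\def \e{\varepsilon}
\def \grad{\nabla}
\def \half{\frac{1}{2}}

\numberwithin{equation}{section}

\begin{document}

\title[Disjoint Data Magnetic Neumann-Dirichlet]{Disjoint Data for the Neumann-Dirichlet Magnetic Schr\"{o}dinger Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magnetic Schr\"{o}dinger inverse problem in dimension three and higher when inputs and outputs lie on sets a positive distance apart. The domain is the region between two star-shaped hypersurfaces, with inputs on one and outputs on the other. Uniqueness is known to fail between concentric spheres. We show that round spheres are the only possible obstruction: if no sphere separates the two hypersurfaces, then the Neumann-to-Dirichlet map, or the Dirichlet-to-Neumann map, determines the magnetic field and the electric potential. In general, the magnetic field is determined away from the separating spheres. We also obtain uniqueness for electric potentials on a class of simply connected domains with an inaccessible boundary part. The main step is to show that equality of the nonlinear data forces an exact identity for products of Newtonian potentials.
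\end{abstract}

\maketitle

\section{Introduction}

Let $\Om \subset \R^n$, $n \geq 3$, be a smooth bounded domain with outward unit normal $\nu$. For a real $C^2$ vector field $A$ on $\overline{\Om}$ and $q \in L^{\infty}(\Om)$, set
\[
\L_{A,q} = -(\grad + iA)^2 + q.
\]
Fix a smooth real function $\s$ on $\partial \Om$, which may be zero. The Neumann-to-Dirichlet map is $N_{A,q}g = u|_{\partial \Om}$, where $u \in H^1(\Om)$ solves
\begin{equation*}
\begin{split}
\L_{A,q} u &= 0 \mbox{ in } \Om \\
\nu \cdot (\grad + iA)u + \s u &= g \mbox{ on } \partial \Om.
\end{split}
\end{equation*}
The Dirichlet-to-Neumann map $\Lambda_{A,q}$ sends the trace of a solution to $\nu \cdot (\grad + iA)u$. Whenever one of these maps appears, we assume that the corresponding boundary value problem is uniquely solvable. In the partial data problem, the inputs are supported in a set $\Gamma_{-}$, the outputs are seen on a set $\Gamma_{+}$, and one tries to recover $dA$ and $q$.

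With full data, uniqueness is due to Sylvester and Uhlmann \cite{SU} for $A=0$, and to Nakamura, Sun and Uhlmann \cite{NSU} in the magnetic case. Kenig, Sj\"{o}strand and Uhlmann \cite{KSU} took $\Gamma_{\pm}$ to be neighbourhoods of the two faces of the boundary seen from an exterior point. Magnetic potentials were included in \cite{DKSjU}, and Chung \cite{Ch1, Ch2} treated the Neumann-to-Dirichlet map. Isakov \cite{I} used reflection to handle a flat or spherical inaccessible part, and Kenig and Salo \cite{KeSa} combined the two approaches. Recent preprints \cite{O1, O2} announce uniqueness for smooth metrics and connections when $\Gamma_{+} = \Gamma_{-}$ is an arbitrary open set. In these results $\Gamma_{+}$ and $\Gamma_{-}$ overlap, or at least touch.

Much less is known when the two sets are a positive distance apart. Data on disjoint sets are the subject of Question 2 in the survey \cite{KeSa_survey}. In the plane, Imanuvilov, Uhlmann and Yamamoto \cite{IUY} proved uniqueness for interlacing arcs. For conductivities in a three dimensional ball, there is a result under the assumption that they agree near the boundary \cite{Liu}. In the other direction, Daud\'{e}, Kamran and Nicoleau \cite{DKN} found counterexamples on warped products, with $\Gamma_{+}$ and $\Gamma_{-}$ in different boundary components. They pointed to the disconnectedness of the boundary as the critical feature of these examples. For $n \geq 3$, we know of no published uniqueness theorem for bounded potentials with sets at positive distance, unless something is assumed about the potentials near the boundary.

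In this paper we prove such a theorem, in the configuration where those counterexamples occur. We call $\Om$ a \emph{star-shaped shell} if
\[
\Om = \{ r\th \,|\, \th \in S^{n-1},\ r_1(\th) < r < r_2(\th) \}
\]
for smooth functions $0 < r_1 < r_2$. For example, any smooth convex body with a smooth convex cavity is a translate of such a shell. Let $C = \{r < r_1(\th)\}$ be the cavity and $E = \{r > r_2(\th)\}$ the exterior, and set
\[
\Gamma_{+} = \partial C, \qquad \Gamma_{-} = \partial E.
\]
A \emph{separating sphere} is the boundary of an open ball, with any centre, which contains $C$ and does not meet $E$. Let $K \subset \overline{\Om}$ be the union of all separating spheres. We say that $(A_1,q_1)$ and $(A_2,q_2)$ \emph{have the same data} if
\[
N_{A_1,q_1} g|_{\Gamma_{+}} = N_{A_2,q_2} g|_{\Gamma_{+}}
\]
for all $g$ supported on $\Gamma_{-}$, or if this holds with $\Lambda$ in place of $N$.

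\begin{theorem}\label{MainThm}
Let $\Om \subset \R^n$, $n \geq 3$, be a star-shaped shell with no separating sphere. Suppose $(A_1,q_1)$ and $(A_2,q_2)$ have the same data. Then $dA_1 = dA_2$ and $q_1 = q_2$. In fact $A_1 - A_2 = \grad g$ for a function $g$ with $e^{ig} = 1$ on $\partial \Om$.
\end{theorem}

Nothing is assumed about the coefficients at the boundary, and the hypothesis on $\Om$ is stable under smooth perturbations. It holds if the smallest ball containing $C$ is larger than the largest ball avoiding $E$. It also holds for every sufficiently thin shell around a star-shaped hypersurface other than a sphere. By transposition, the roles of $\Gamma_{+}$ and $\Gamma_{-}$ can be exchanged.

When separating spheres exist, they confine the ambiguity.

\begin{theorem}\label{CoreThm}
Let $\Om$ be any star-shaped shell, and suppose $(A_1,q_1)$ and $(A_2,q_2)$ have the same data. Then $dA_1 = dA_2$ on $\Om \setminus K$. If $A_1 = A_2$, then $q_1 = q_2$ on $\Om \setminus K$. If in addition $q_1 = q_2$ near one curve joining $\Gamma_{+}$ to $\Gamma_{-}$, then $q_1 = q_2$ on all of $\Om$.
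\end{theorem}

The same criterion applies to some simply connected domains, where a part of the boundary carries neither inputs nor outputs.

\begin{theorem}\label{HalfThm}
Let $\Om$ be a star-shaped shell which is symmetric in the plane $x_n = 0$ and has no separating sphere. Let $\Om^{+} = \Om \cap \{x_n > 0\}$ and $q_1, q_2 \in L^{\infty}(\Om^{+})$, and take $A = 0$, $\s = 0$. Suppose the Neumann-to-Dirichlet maps of $q_1$ and $q_2$ on $\Om^{+}$ agree on $\Gamma_{+} \cap \{x_n > 0\}$, for all inputs supported in $\Gamma_{-} \cap \{x_n \geq 0\}$. Then $q_1 = q_2$. The same is true for the Dirichlet-to-Neumann maps.
\end{theorem}

The geometric hypothesis in Theorem \ref{MainThm} cannot be dropped. Moreover, its analogue in the plane is false, since uniqueness fails in every smooth doubly connected planar domain. Both facts come from the examples of \cite{DKN}, which we recall in Section 4. We do not settle the disjoint data problem for general domains. In particular, we do not know whether uniqueness can fail in a shell which has a separating sphere but is not itself round.

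The proof has two ingredients. The first is a family of complex geometrical optics (CGO) solutions which concentrate on a two dimensional plane. Write
\[
\k = \frac{n-2}{2}, \quad z = x_1 + ix_2, \quad x'' = (x_3, \ldots, x_n), \quad e = (1,i,0,\ldots,0),
\]
and let $\Sigma$ be the plane $x'' = 0$. Extend $A_1$ and $A_2$ to compactly supported $C^2$ fields on $\R^n$. Using the Cauchy transform, choose $C^2$ functions $\Phi(z)$ and $\Psi(z)$ with
\begin{equation}\label{transport}
e \cdot \grad \Phi = -ie \cdot A_1, \qquad e \cdot \grad \Psi = ie \cdot A_2 \quad \mbox{ on } \Sigma.
\end{equation}

\begin{prop}\label{CGOs}
Let $\Om$ be a star-shaped shell and $m \in \Z$. For large integers $k$, set
\[
U = z^k e^{\Phi}, \qquad V = |x|^{2-n}\Big(\frac{\overline{z}}{|x|^2}\Big)^{k-m} e^{\Psi}.
\]
There are solutions $u, v \in H^1(\Om)$ of $\L_{A_1,q_1}u = 0$ and $\L_{-A_2,q_2}v = 0$ such that
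\begin{equation}\label{BC}
\begin{split}
\nu \cdot (\grad + iA_1)u + \s u &= 0 \mbox{ on } \Gamma_{+} \\
\nu \cdot (\grad - iA_2)v + \s v &= 0 \mbox{ on } \Gamma_{-},
\end{split}
\end{equation}
and, for $j = 0,1$,
\begin{equation}\label{remainders}
\| |x|^{-k}\grad^j(u-U) \|_{L^2(\Om)} + \| |x|^{k}\grad^j(v-V) \|_{L^2(\Om)} \lesssim k^{j - \half - \frac{\k}{2}}.
\end{equation}
The same holds with \eqref{BC} replaced by $u|_{\Gamma_{+}} = 0$ and $v|_{\Gamma_{-}} = 0$. The constants are uniform under rotations of the coordinates.
\end{prop}

Solutions of this type go back to \cite{KSU, DKSjU, KeSa}, and the Neumann case rests on Chung's Carleman estimate. They only give integrals over planes through the centre of the shell, which is far too little to recover a potential. The new step is to average these integrals over all planes. The result is an \emph{exact} identity for the Newtonian potentials
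\[
G_a(x) = |x-a|^{2-n},
\]
in which the boundary conditions and the nonlinearity no longer appear. This identity is harmonic in the poles, so it continues to positions of the poles at which the CGO construction is not available. The second ingredient describes what the identity implies.

\begin{prop}\label{Linear}
Let $C, E \subset \R^n$ be nonempty connected open sets, with $E$ containing the exterior of some ball. Let $K$ be the union of the spheres $\partial B$, over all open balls $B$ with $C \subset B$ and $B \cap E = \emptyset$. Let $f$ be a bounded function, and let $\beta$ be a bounded vector field such that $d\beta$ is a finite measure. Assume both vanish on $C \cup E$, and set
\[
\F_f(a,b) = \int f\, G_a G_b \, dx, \qquad \F_{\beta}(a,b) = \int \beta \cdot (G_a \grad G_b - G_b \grad G_a) \, dx.
\]
If $\F_f$ vanishes on a nonempty open subset of $C \times E$, then $f = 0$ outside $K$. If $\F_{\beta}$ vanishes on such a subset, then $d\beta = 0$ outside $K$.
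\end{prop}

Its proof uses analytic microlocal analysis, in the spirit of the support theorems of \cite{BQ, FSU} and of the work \cite{DKSjU2} on the linearized local problem.

The paper is organized as follows. Section 2 deduces Theorems \ref{MainThm} and \ref{CoreThm} from the two propositions. Section 3 proves Proposition \ref{Linear}. Section 4 contains the proof of Theorem \ref{HalfThm} and the counterexamples, and Section 5 constructs the CGO solutions.

\section{Proof of Theorems \ref{MainThm} and \ref{CoreThm}}

Let $\beta = A_1 - A_2$ and $f = q_1 - q_2$ in $\Om$, and extend both by zero to $\R^n$.

\subsection{The Integral Identity}

Define the bilinear forms
\[
B_j(u,v) = \int_{\Om} (\grad + iA_j)u \cdot (\grad - iA_j)v + q_j uv \, dx + \int_{\partial \Om} \s uv \, dS.
\]
Suppose first that the Neumann-to-Dirichlet data agree. Let $\L_{A_1,q_1}u = 0$ and $\L_{-A_2,q_2}v = 0$, with the boundary conditions \eqref{BC}. The Neumann datum $g$ of $u$ is supported on $\Gamma_{-}$, and the Neumann datum $g'$ of $v$ is supported on $\Gamma_{+}$. Let $\tilde{u}$ solve $\L_{A_2,q_2}\tilde{u} = 0$ with Neumann datum $g$. By hypothesis $\tilde{u} = u$ on $\Gamma_{+}$, so
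\[
B_1(u,v) = \langle g, v \rangle = B_2(\tilde{u},v) = \langle g', \tilde{u} \rangle = \langle g', u \rangle = B_2(u,v).
\]
Written out, this says that
\begin{equation}\label{Green}
\int_{\Om} i\beta \cdot (u \grad v - v \grad u) + (|A_1|^2 - |A_2|^2 + f)uv \, dx = 0.
\end{equation}
For the Dirichlet-to-Neumann maps, take $u|_{\Gamma_{+}} = 0$ and $v|_{\Gamma_{-}} = 0$, and give $\tilde{u}$ the same trace as $u$. Then $B_1(u,v) = B_2(\tilde{u},v)$ by hypothesis, and $B_2(\tilde{u} - u, v) = 0$ because $\tilde{u} - u \in H^1_0(\Om)$. So \eqref{Green} holds again.

We will use \eqref{Green} in several systems of coordinates. Let $M$ be a M\"{o}bius transformation with conformal factor $\lambda = |M'|$. We transform solutions by $u \mapsto (\lambda^{-\k}u) \circ M^{-1}$, electric potentials by $q \mapsto (\lambda^{-2}q) \circ M^{-1}$, and magnetic potentials as $1$-forms. This preserves the equations and the integral in \eqref{Green}. It also preserves the boundary conditions, except that $\s$ is replaced by another smooth function. Since
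\[
|Mx - Ma|^2 = \lambda(x)\lambda(a)|x-a|^2,
\]
the function $G_a$ is sent to a positive multiple of $G_{Ma}$, or to a positive constant if $Ma = \infty$.

Let $I(x) = x/|x|^2$, and define
\[
M_{ab}(x) = I\big(I(x-a) - I(b-a)\big).
\]
This sends $a$ to $0$ and $b$ to $\infty$, and it tends to the identity on $\overline{\Om}$ as $a \to 0$ and $b \to \infty$. Therefore there is a connected open set $\mathcal{O} = \{|a| < \e, |b| > 1/\e\} \subset C \times E$ such that $M_{ab}(\Om)$ is a star-shaped shell for all $(a,b) \in \mathcal{O}$. In the coordinates given by $M_{ab}$, we have, up to positive factors,
\begin{equation}\label{normalized}
\F_f(a,b) = \int f |x|^{2-n} dx, \qquad \F_{\beta}(a,b) = \int \beta \cdot x\, |x|^{-n} dx.
\end{equation}

\subsection{The Magnetic Field}

Fix $(a,b) \in \mathcal{O}$ and work in the coordinates given by $M_{ab}$. Insert the solutions from Proposition \ref{CGOs} into \eqref{Green}. Put $p = |z|/|x|$ and $\Theta = \Phi + \Psi$, so that
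\[
UV = z^m e^{\Theta} |x|^{2-n} p^{2(k-m)}.
\]
Since $p^{2k} = (1 + |x''|^2/|z|^2)^{-k}$, the measures $k^{\k}|x|^{2-n}p^{2k}dx$ converge on $\overline{\Om}$ to $\pi^{\k}$ times the area measure on $\Sigma$. The weighted norms in \eqref{remainders}, applied to $U$ and $V$ themselves, are $O(k^{j-\k/2})$. Hence the second term of \eqref{Green} is $O(k^{-\k})$, and replacing $u,v$ by $U,V$ in the first term costs $O(k^{\half - \k})$.

On $\Sigma$ we have $\grad \log z = e/z$ and $\grad \log(\overline{z}/|x|^2) = -e/z$. So near $\Sigma$,
\[
U \grad V - V \grad U = -2kUV \Big( \frac{e}{z} + O(|x''|) + O(k^{-1}) \Big),
\]
while away from $\Sigma$ this expression is exponentially small. Multiplying \eqref{Green} by $k^{\k-1}$ and letting $k \to \infty$ gives
\[
\int_{\Sigma \cap \Om} (e \cdot \beta)\, e^{\Theta} z^{m-1} dx_1 dx_2 = 0.
\]
By \eqref{transport}, $2\partial_{\overline{z}}\Theta = -ie \cdot \beta$ on $\Sigma \cap \Om$. Stokes' theorem then shows that
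\begin{equation}\label{moments}
\int_{\partial(\Sigma \cap \Om)} e^{\Theta} z^{m-1} dz = 0 \quad \mbox{ for all } m \in \Z.
\end{equation}

We remove the exponential by the argument of \cite{DKSjU}. The set $\Sigma \cap \Om$ is bounded by two smooth curves around the origin. By \eqref{moments}, the Cauchy integral of $e^{\Theta}$ over these curves vanishes near $0$ and near $\infty$, and hence in both complementary regions. By the Plemelj formula, $e^{\Theta}$ agrees on the two curves with a function $H$ which is holomorphic between them. Since $H$ has winding number zero on each curve, it has no zeros, and it has a single-valued logarithm. On each curve, $\Theta - \log H$ is a constant in $2\pi i\Z$. Therefore
\[
\int_{\Sigma \cap \Om} \frac{e \cdot \beta}{z} \, dx_1 dx_2 = \int_{\partial(\Sigma \cap \Om)} \Theta \, \frac{dz}{z} \in 4\pi^2 \Z.
\]
Define
\[
J(\th) = \int_0^{\infty} \th \cdot \beta(r\th) \, dr.
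\]
Taking real parts above, we find that the mean of $J$ over the unit circle of $\Sigma$ lies in $2\pi\Z$. By rotation, this holds for every plane $\Sigma$ through the origin. The mean depends continuously on $\Sigma$ and on $(a,b) \in \mathcal{O}$, so it equals $2\pi l$ for a single integer $l$.

Choose a smooth function $g_0$ which is $0$ near $\Gamma_{+}$ and $2\pi l$ near $\Gamma_{-}$. Replacing $A_2$ by $A_2 + \grad g_0$ changes neither $dA_2$ nor the boundary maps, and it subtracts $2\pi l$ from $J$. So we may assume $l = 0$. Averaging over all planes now gives $\int_{S^{n-1}} J \, d\th = 0$. By \eqref{normalized}, this means that
\[
\F_{\beta}(a,b) = 0 \quad \mbox{ for all } (a,b) \in \mathcal{O}.
\]
The field $\beta$ is piecewise $C^2$, so $d\beta$ is a finite measure. Proposition \ref{Linear} shows that $d\beta = 0$ outside $K$, which is the first assertion of Theorem \ref{CoreThm}.

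Suppose now that $K$ is empty. Then $\beta = \grad g$ on $\R^n$ for a Lipschitz function $g$, which we take to vanish on $C$. On $E$, $g$ is equal to the constant value of $J$, which is zero. So $g \in C^3(\overline{\Om})$ vanishes on $\partial \Om$, and conjugation by $e^{ig}$ leaves the boundary maps unchanged. This proves the magnetic part of Theorem \ref{MainThm}, and it allows us to assume from now on that $A_1 = A_2$.

\subsection{The Electric Potential}

When $A_1 = A_2$, we can take $\Psi = -\Phi$ and $m = 0$. In the coordinates given by $M_{ab}$, \eqref{Green} and \eqref{remainders} give
\[
\int f |x|^{2-n} p^{2k} dx = O(k^{-\k - \half}),
\]
uniformly in the plane $\Sigma$. The average of $p^{2k}$ over all planes is independent of $x$ and comparable to $k^{-\k}$. Averaging and letting $k \to \infty$, we get
\[
\F_f(a,b) = 0 \quad \mbox{ for all } (a,b) \in \mathcal{O}.
\]
By Proposition \ref{Linear}, $f = 0$ outside $K$. This completes the proof of Theorem \ref{MainThm}.

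Finally, suppose $f$ vanishes near a curve joining $\Gamma_{+}$ to $\Gamma_{-}$. Then $f$ vanishes on a connected open set $W$ containing $C \cup E$. Apply Proposition \ref{Linear} with both sets equal to $W$. There are no admissible balls in this case, so $f = 0$. This completes the proof of Theorem \ref{CoreThm}.

\section{Products of Newtonian Potentials}

This section is devoted to Proposition \ref{Linear}. We will show that $f$ and $d\beta$ are real analytic outside $K$. The idea is that every circle which meets both $C$ and $E$ rules out analytic singularities conormal to it.

We write $WF_a$ for the analytic wave front set. The following fact is standard (compare \cite{BQ, FSU}), and we include a proof for measures.

\begin{lemma}\label{Xray}
Let $\mu$ be a compactly supported finite measure on $\R^n$, whose X-ray transform vanishes in a neighbourhood of a line $\ell$. Then $WF_a(\mu)$ contains no covector conormal to $\ell$.
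\end{lemma}

\begin{proof}
Use coordinates $x = (s,y) \in \R \times \R^{n-1}$, with $\ell = \{y = 0\}$. The hypothesis says that, for some $\e > 0$,
\[
\int \psi(y - sw) \, d\mu(s,y) = 0
\]
whenever $\psi \in C^{\infty}_0(\{|y| < \e\})$ and $w$ is small. Let $\mu_j$ be the push-forward of $s^j\mu$ to the $y$ variables. Differentiating $j$ times at $w = 0$ shows that all derivatives of $\mu_j$ of order $j$ vanish for $|y| < \e$. So $\mu_j$ is a polynomial of degree less than $j$ there. Its $L^1$ norm grows at most exponentially in $j$. By the usual comparison of norms on polynomials,
\begin{equation}\label{polybound}
|\mu_j(y)| \leq C_1^{j+1} \quad \mbox{ for complex } |y| \leq \e.
\end{equation}

Fix $s_* \in \R$ and a unit vector $\eta_* \in \R^{n-1}$. For $(s_0,y_0)$ near $(s_*,0)$, $(\xi,\eta)$ near $(0,\eta_*)$, and $\delta > 0$, consider
\[
T(\tau) = \int e^{-i\tau \xi s - \tau\delta(s-s_0)^2/2} \, e^{-i\tau \eta \cdot y - \tau|y-y_0|^2/2} \, d\mu(s,y).
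\]
The region $|y| \geq \e/2$ contributes $O(e^{-c\tau})$. In the remaining region, expand the first factor in powers of $s$ and use \eqref{polybound}. The integral in $s$ is then a holomorphic function of $y$, bounded by $Ce^{C_2(\delta + |\xi|)\tau}$ for complex $|y| \leq \e$.

Now deform the contour by $y \mapsto y - i\rho\chi(y)\eta$. Here $\rho > 0$ is small, and $0 \leq \chi \leq 1$ is a cutoff supported in $|y| < \e/2$ and equal to one for $|y| < \e/4$. On the new contour the second factor is $O(e^{-c\tau})$, with $c > 0$ independent of $\delta$. So if $\delta$ and $|\xi|$ are small, $T(\tau)$ decays exponentially as $\tau \to \infty$, locally uniformly in the parameters. After rescaling $s$, this is the FBI characterization \cite{Sj} of the statement $((s_*,0),(0,\eta_*)) \notin WF_a(\mu)$.
\end{proof}

\begin{lemma}\label{circles}
Assume the hypotheses of Proposition \ref{Linear}, and let $\gamma$ be a circle or line through distinct points $a \in C$ and $b \in E$. If $\F_f$ vanishes on an open subset of $C \times E$, then $WF_a(f)$ contains no covector conormal to $\gamma$. The same holds for $\F_{\beta}$ and $d\beta$.
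\end{lemma}

\begin{proof}
The functions $\F_f$ and $\F_{\beta}$ are harmonic in each variable on the connected set $C \times E$. So if one of them vanishes on an open subset, it vanishes identically. Apply a M\"{o}bius transformation sending $a$ to $0$ and $b$ to $\infty$. This preserves the hypothesis and the analytic wave front set. Now $f$ and $\beta$ have compact support and vanish near the origin, and $\gamma$ is a line $\ell$ through the origin.

We have $\F_f(a',b') = 0$ for all small $a'$ and large $b'$. Expanding $G_{a'}$ and $G_{b'}$ in spherical harmonics, we get $\int fuv \, dx = 0$ whenever $v$ is a harmonic polynomial and $u$ is the Kelvin transform of one. Take
\[
v = (\zeta \cdot x)^k, \qquad u = (\zeta \cdot x)^k |x|^{2-n-2k},
\]
where $\zeta \in \mathbb{C}^n$ and $\zeta \cdot \zeta = 0$. This gives
\[
\int_{S^{n-1}} (\zeta \cdot \th)^{2k} \int_0^{\infty} f(r\th)\, r \, dr \, d\th = 0.
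\]
The functions $(\zeta \cdot \th)^{2k}$, $k \geq 0$, span the even spherical harmonics, so the inner integral is odd in $\th$. The same argument applies with any nearby point $x$ in place of the origin. Therefore
\[
\int_{\R} f(x + s\th)|s| \, ds = 0
\]
for almost every $(x,\th)$ with $x$ small. By continuity this holds for every $\th$, in the sense of distributions in $x$. Applying $\th \cdot \grad_x$ gives
\begin{equation}\label{signedf}
\int_{\R} f(x + s\th) \operatorname{sgn} s \, ds = 0.
\end{equation}
For $\beta$, we use the same $u$ and $v$, for which
\[
u \grad v - v \grad u = (2k + n - 2)(\zeta \cdot x)^{2k}|x|^{-n-2k}x.
\]
In the same way, we obtain
\begin{equation}\label{signedbeta}
\int_{\R} \th \cdot \beta(x + s\th) \operatorname{sgn} s \, ds = 0.
\end{equation}

Take $\ell$ to be the $x_1$ axis. Let $\chi(x_2,\ldots,x_n)$ be a cutoff, equal to one near $\ell$, whose support is so small that $f$ and $\beta$ vanish near $\operatorname{supp}\chi \cap \{x_1 = 0\}$. Set
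\[
f' = \chi f \operatorname{sgn} x_1, \qquad \beta' = \chi \beta \operatorname{sgn} x_1.
\]
By \eqref{signedf}, the X-ray transform of $f'$ vanishes near $\ell$. By \eqref{signedbeta},
\[
X(x,\th) = \int_{\R} \th \cdot \beta'(x + s\th) \, ds
\]
vanishes for $x$ near $0$ and $\th \in \R^n$ near $(1,0,\ldots,0)$. We also have John's identity
\[
(\partial_{\th_j}\partial_{x_l} - \partial_{\th_l}\partial_{x_j})X = \int_{\R} (\partial_l \beta_j' - \partial_j \beta_l')(x + s\th) \, ds.
\]
So each component of the measure $d\beta'$ has vanishing X-ray transform near $\ell$. Near any point of $\ell$ we have $f' = \pm f$ and $d\beta' = \pm d\beta$, and Lemma \ref{Xray} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Linear}]
Let $x_0$ be a point outside $K \cup C \cup E$, and let $\xi \neq 0$. Inversion about $x_0$ takes the spheres and planes through $x_0$ which are conormal to $\xi$ there to the hyperplanes $\{x \cdot \xi = c\}$. The images of $C$ and $E \cup \{\infty\}$ are open and connected, so their projections under $x \mapsto x \cdot \xi$ are open intervals.

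Suppose these intervals were disjoint. Then one of the hyperplanes would have the two images on opposite sides. Inverting back would give a sphere through $x_0$ with $C$ inside and $E$ outside, contrary to $x_0 \notin K$. So the intervals overlap, and some sphere or plane through $x_0$, conormal to $\xi$, contains distinct points $a \in C$ and $b \in E$. It then contains the circle or line through $x_0$, $a$ and $b$. By Lemma \ref{circles}, $(x_0,\xi)$ is not in the analytic wave front set of $f$, or of $d\beta$ respectively. Since $\xi$ was arbitrary, $f$, or $d\beta$, is real analytic on $\R^n \setminus K$.

It remains to check that each component of $\R^n \setminus K$ meets $C$ or $E$. This is clear if $K$ is empty. Otherwise, write the admissible balls as $\{Q < 0\}$, where $Q(x) = |x|^2 - 2c \cdot x + d$. The conditions $Q \leq 0$ on $C$ and $Q \geq 0$ on $E$ define a compact convex set of parameters $(c,d)$. Thus $K$ is closed, and a point outside $K$ lies either inside all of the admissible spheres or outside all of them.

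The points of the first kind form a convex set containing $C$. The points of the second kind form a set containing $E$, and inversion about a point of $C$ takes it to an open convex set with one point removed. Both sets are therefore connected. Since $f$ and $\beta$ vanish on $C \cup E$, the proposition follows from analyticity.
\end{proof}

\section{Reflections}

\subsection{Proof of Theorem \ref{HalfThm}}

Let $R$ be the reflection in $x_n = 0$. Extend $q_1$ and $q_2$ evenly to $\Om$, and let $f = q_1 - q_2$. In the Neumann case, the argument for \eqref{Green} shows that $\int fuv \, dx = 0$ for all even solutions $u$ and $v$ satisfying \eqref{BC}. In the Dirichlet case the same is true for odd solutions.

Let $(a,b) \in \mathcal{O}$ with $a_n = b_n = 0$. Then $M_{ab}$ commutes with $R$, and we work in the corresponding coordinates. For a plane $\Sigma$ through the origin, let $\Pi_{\Sigma}$ be the orthogonal projection onto $\Sigma$, and put $p_{\Sigma} = |\Pi_{\Sigma}x|/|x|$. Take $u$ and $v$ from Proposition \ref{CGOs}, with $m = 0$ and $\Phi = \Psi = 0$. Using the solutions $u \pm u \circ R$ and $v \pm v \circ R$, we get
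\[
\int f uv \, dx = \mp \int f u \, (v \circ R) \, dx.
\]
By \eqref{remainders}, it follows that
\[
k^{\k}\Big| \int f|x|^{2-n} p_{\Sigma}^{2k} dx \Big| \lesssim k^{\k} \int_{S^{n-1}} p_{\Sigma}^k \, p_{R\Sigma}^k \, d\th + k^{-\half}.
\]
The right side is bounded uniformly in $\Sigma$. It tends to zero when $R\Sigma \neq \Sigma$, which is the case for almost every plane.

Integrate over all planes against a continuous weight $w(\Sigma)$. The function $k^{\k}\int w(\Sigma) p_{\Sigma}(\th)^{2k} d\Sigma$ converges boundedly to a fixed positive multiple of the mean of $w$ over the planes containing $\th$. For $w = 1$ this mean is $1$. For $w = |\Pi_{\Sigma}(0,\ldots,0,1)|^2$ it is $\th_n^2 + (1 - \th_n^2)/(n-1)$. Since $n \geq 3$, we conclude that
\[
\int f|x|^{2-n} dx = \int f \, \frac{x_n^2}{|x|^2} \, |x|^{2-n} dx = 0.
\]
In the original coordinates, the factor $x_n^2/|x|^2$ becomes
\[
\frac{x_n^2|a-b|^2}{|x-a|^2|x-b|^2}.
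\]
So these two identities say that $\F_f = \partial_{a_n}\partial_{b_n}\F_f = 0$ when $a_n = b_n = 0$. Since $f$ is even, $\partial_{a_n}\F_f$ and $\partial_{b_n}\F_f$ vanish there as well. Uniqueness in the Cauchy problem for harmonic functions, applied first in $a$ and then in $b$, shows that $\F_f = 0$ on $\mathcal{O}$. Proposition \ref{Linear} now gives $f = 0$.

\subsection{Counterexamples}

The following is a special case of the mechanism in \cite{DKN}. Let $n \geq 2$, $\Om = \{e^{-T} < |x| < e^{T}\}$, $A = 0$, and $\s = \k(\nu \cdot x)/|x|^2$. Choose a smooth function $w \geq 0$ on $[-T,T]$ which is not even, and set
\[
q_1 = |x|^{-2}w(\log|x|), \qquad q_2 = |x|^{-2}w(-\log|x|).
\]
Put $t = \log|x|$ and $y = |x|^{\k}u$. On spherical harmonics of degree $j$, the two equations become
\[
-y'' + \big((j+\k)^2 + w(\pm t)\big)y = 0,
\]
and the Robin condition becomes the Neumann condition.

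Let $y_{\pm}$ be the normalized solutions which satisfy the homogeneous boundary condition, Dirichlet or Neumann, at $\pm T$. Up to a factor independent of $w$, the data from one end to the other are given by the reciprocal of their Wronskian. The reflection $t \mapsto -t$ exchanges $y_{+}$ and $y_{-}$ and preserves the Wronskian. So $q_1 \neq q_2$ have the same data, for both maps.

When $n = 2$ we have $\s = 0$, and every smooth doubly connected domain is conformal to a round annulus. The example therefore transfers to all such domains, whether or not they have a separating circle.

\section{Complex Geometrical Optics Solutions}

It remains to prove Proposition \ref{CGOs}. Let $\Gamma$ be one component of $\partial \Om$, and choose the sign in $\ph = \pm\log|x|$ so that $\partial_{\nu}\ph < 0$ on $\Gamma$. Let $\Om' \supset \Om$ be a star-shaped shell obtained by keeping $\Gamma$ and dilating the other component slightly away from it. Call the new component $\Gamma'$, so that $\partial_{\nu}\ph > 0$ on $\Gamma'$. Extend $A$ to a $C^2$ field and $q$ by zero.

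We use two known Carleman estimates. Let $h > 0$ be small, and let $v \in H^2(\Om')$ vanish near $\Gamma'$. If $\partial_{\nu}v = bv$ on $\Gamma$ for a fixed $C^2$ function $b$, then
\begin{equation}\label{NCarl}
h^{-1}\|e^{\frac{\ph}{h}}v\|_{L^2(\Om')} + h^{-\frac{3}{2}}\|e^{\frac{\ph}{h}}v\|_{L^2(\Gamma)} \lesssim \|e^{\frac{\ph}{h}}\L_{A,q}v\|_{L^2(\Om')}.
\end{equation}
This is contained in \cite[Theorem 5.1]{Ch2}, which has a weaker norm on the right side. That theorem concerns smooth domains in $M_0 \times \R$ with a conformally product metric and a linear weight. Here $M_0 = S^{n-1}$, the linear coordinate is $\ph$, and the conformal factor is $|x|^2$. If instead $v = 0$ on $\Gamma$, then
\begin{equation}\label{DCarl}
h^{-1}\|e^{\frac{\ph}{h}}v\|_{L^2(\Om')} + h^{-\half}\|e^{\frac{\ph}{h}}\partial_{\nu}v\|_{L^2(\Gamma)} \lesssim \|e^{\frac{\ph}{h}}\L_{A,q}v\|_{L^2(\Om')}.
\end{equation}
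This is the Carleman estimate with boundary terms from \cite[Section 2]{DKSjU}, for the limiting weight $\ph$.

For $X = \Om$ or $\Om'$, write
\[
\|r\|_{h,X} = \|e^{-\frac{\ph}{h}}r\|_{L^2(X)} + h\|e^{-\frac{\ph}{h}}\grad r\|_{L^2(X)}.
\]

\begin{lemma}\label{HBsolns}
Let $F \in L^2(\Om')$, and let $h$ be small. For each $g \in L^2(\Gamma)$ there is $r \in H^1(\Om)$ with $\L_{A,q}r = F$ in $\Om$, $\nu \cdot (\grad + iA)r + \s r = g$ on $\Gamma$, and
\[
\|r\|_{h,\Om} \lesssim h\|e^{-\frac{\ph}{h}}F\|_{L^2(\Om')} + h^{\frac{3}{2}}\|e^{-\frac{\ph}{h}}g\|_{L^2(\Gamma)}.
\]
For each $g \in H^1(\Om')$ there is $r \in H^1(\Om)$ with $\L_{A,q}r = F$ in $\Om$, $r = g$ on $\Gamma$, and
\[
\|r\|_{h,\Om} \lesssim h\|e^{-\frac{\ph}{h}}F\|_{L^2(\Om')} + h^{\half}\|e^{-\frac{\ph}{h}}g\|_{L^2(\Gamma)} + \|g\|_{h,\Om'}.
\]
\end{lemma}

\begin{proof}
For the first statement, consider those $v \in H^2(\Om')$ which vanish near $\Gamma'$ and satisfy $\nu \cdot (\grad - iA)v + \s v = 0$ on $\Gamma$. By \eqref{NCarl}, the functional
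\[
e^{\frac{\ph}{h}}\L_{-A,q}v \mapsto \int_{\Om'} Fv \, dx + \int_{\Gamma} gv \, dS
\]
is well defined, and its norm on $L^2(\Om')$ is bounded by the right side of the claimed estimate. By the Hahn-Banach theorem it is represented by a function $e^{-\ph/h}r$ with the same bound in $L^2(\Om')$. Then $r$ solves the equation and the boundary condition on $\Gamma$ in the sense of transposition. By elliptic regularity, $r$ is in $H^1$ away from $\Gamma'$.

Let $\chi$ be a cutoff which is one on $\Om$ and vanishes near $\Gamma'$. Test the equation with $h^2\chi^2e^{-2\ph/h}\overline{r}$. The boundary terms are handled by the trace inequality $h^{1/2}\|e^{-\ph/h}r\|_{L^2(\Gamma)} \lesssim \|r\|_{h,\Om}$. For small $h$ this gives
\[
\|r\|_{h,\Om} \lesssim \|e^{-\frac{\ph}{h}}r\|_{L^2(\Om')} + h^2\|e^{-\frac{\ph}{h}}F\|_{L^2(\Om')} + h^{\frac{3}{2}}\|e^{-\frac{\ph}{h}}g\|_{L^2(\Gamma)},
\]
which proves the first statement.

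For the second, take $v = 0$ on $\Gamma$, and use \eqref{DCarl} with the functional $\int_{\Om'} Fv \, dx - \int_{\Gamma} g\partial_{\nu}v \, dS$. This gives a solution with the required $L^2$ bound. The gradient bound follows by testing with $h^2\chi^2e^{-2\ph/h}\overline{(r-g)}$, which vanishes on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CGOs}]
Let $h = 1/k$ and $p = |z|/|x|$. The function $p$ depends only on the direction of $x$, and
\begin{equation}\label{beam}
\int_{S^{n-1}} p^{2k} d\th \simeq k^{-\k}, \qquad \int_{S^{n-1}} |\th''|^2p^{2k} d\th \simeq k^{-\k-1}.
\end{equation}
Since the boundary components are radial graphs, these bounds apply to integrals over $\Gamma_{\pm}$ as well as over a shell.

We begin with $u$, for which $\Gamma = \Gamma_{+}$ and $\ph = \log|x|$. The function $z^k$ is harmonic, so
\[
\L_{A_1,q_1}U = -2kz^{k-1} e \cdot (\grad + iA_1)e^{\Phi} + z^k\L_{A_1,q_1}e^{\Phi}.
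\]
By \eqref{transport}, $e \cdot (\grad + iA_1)e^{\Phi} = O(|x''|)$. Therefore on $\Om'$,
\begin{equation}\label{Ubounds}
\begin{split}
e^{-\frac{\ph}{h}}(|U| + h|\grad U|) &\lesssim p^{k-1} \\
e^{-\frac{\ph}{h}}|\L_{A_1,q_1}U| &\lesssim (1 + k|x''|)p^{k-1}.
\end{split}
\end{equation}
By \eqref{beam}, $F = -\L_{A_1,q_1}U$ has weighted $L^2$ norm $O(k^{\half - \frac{\k}{2}})$.

In the Neumann case, let $g = -\nu \cdot (\grad + iA_1)U - \s U$. Its weighted norm on $\Gamma$ is $O(k^{1 - \frac{\k}{2}})$. In the Dirichlet case, let $g = -\chi_0(d/h)U$, where $d$ is the distance to $\Gamma$, and $\chi_0 \in C^{\infty}_0(\R)$ satisfies $\chi_0(0) = 1$. Then $g$ has weighted norm $O(k^{-\frac{\k}{2}})$ on $\Gamma$. It is supported in a layer of radial thickness $O(h)$, so $\|g\|_{h,\Om'} = O(k^{-\half - \frac{\k}{2}})$. In both cases Lemma \ref{HBsolns} gives $r$ with
\[
\|r\|_{h,\Om} \lesssim k^{-\half - \frac{\k}{2}},
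\]
and $u = U + r$ has the required properties.

For $v$, take $\Gamma = \Gamma_{-}$ and $\ph = -\log|x|$. The function
\[
P = |x|^{2-n}(\overline{z}/|x|^2)^{k-m}
\]
is the Kelvin transform of $\overline{z}^{k-m}$, so it is harmonic. Hence
\[
\L_{-A_2,q_2}V = -2\grad P \cdot (\grad - iA_2)e^{\Psi} + P\L_{-A_2,q_2}e^{\Psi}.
\]
Where $p \geq \half$, we have
\[
\grad P = -kP\Big(\frac{e}{z} + O(|x''|) + O(k^{-1})\Big),
\]
and \eqref{transport} again cancels the leading term. Where $p \leq \half$, we have $|x''| \gtrsim 1$ and $|x|^k|\grad P| \lesssim kp^{k-m-1}$. So $V$ satisfies \eqref{Ubounds}, with $\L_{-A_2,q_2}$ in place of $\L_{A_1,q_1}$ and $p^{k-m-1}$ in place of $p^{k-1}$. The rest of the construction is the same as for $u$.

Finally, the constants in Lemma \ref{HBsolns} do not involve $\Sigma$, and the $C^2$ bounds for $\Phi$ and $\Psi$ are uniform in $\Sigma$. So all of the estimates are uniform under rotations.
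\end{proof}

\end{document}
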